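\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}\newcommand{\bZ}{\mathbb Z}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}\DeclareMathOperator{\Perf}{Perf}
\newcommand{\Sp}{\mathrm{Sp}}

\begin{document}

\title[Quivers and localization for $THH(ku)$]
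{Quiver representations and the localization sequence for $THH(ku)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Blumberg and Mandell that
\[
THH(\bZ)\to THH(ku)\to THH(ku|KU)
\]
is a cofiber sequence of cyclotomic spectra, compatible with the
localization sequence in algebraic $K$-theory. The proof rests on one
observation: an exact functor that induces an equivalence on the
$K$-theory of representations of every finite quiver also induces an
equivalence on connective $THH$. This turns the additivity, sphere, and
d\'evissage theorems for $THH$ into statements about $K$-theory. The
first is Waldhausen's additivity theorem, and we prove the other two
directly.
\end{abstract}

\maketitle

\section*{Introduction}

Localization and d\'evissage together relate the algebraic $K$-theory of
a regular ring to that of its quotients and its rings of fractions. To
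study this relation by trace methods, one needs a counterpart in
topological Hochschild homology ($THH$) and topological cyclic homology
($TC$). The $THH$ of stable categories has localization sequences, but it
fails d\'evissage. For discrete valuation rings, Hesselholt and Madsen
\cite{HM} therefore worked with the Dundas--McCarthy $THH$ of exact
categories \cite{DM96}, for which Dundas \cite{Dundas} had proved
d\'evissage and resolution theorems.

Blumberg and Mandell \cite{BM20} carried this approach over to ring
spectra. They define a relative term $THH(ku|KU)$ by applying $THH$ to
the $S_\bullet$ construction on finite $ku$-modules. The enrichment is by
the \emph{connective covers} of the $ku$-module mapping spectra, and the
weak equivalences are the $KU$-equivalences. Their main result
\cite[4.2.1]{BM20}, conjectured by Hesselholt and by Ausoni and Rognes,
identifies this term with the cofiber of the transfer.

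\begin{main}
Let $R$ be $ku$, the Adams summand $\ell$, or its completion
$\ell^\wedge_p$, so that $\pi_*R=Z[\beta]$ with $Z=\bZ$, $\bZ_{(p)}$, or
$\bZ^\wedge_p$. The transfer and the canonical map form a cofiber
sequence of cyclotomic spectra
\[
THH(Z)\to THH(R)\to THH(R|R[\beta^{-1}])\to\Sigma THH(Z).
\]
The cyclotomic trace maps the $K$-theory localization sequence of
\cite{BM08} to the resulting cofiber sequence in $TC$:
\[
\xymatrix@-0.6pc{
K(Z)\ar[r]\ar[d]&K(R)\ar[r]\ar[d]&K(R[\beta^{-1}])\ar[r]\ar[d]
 &\Sigma K(Z)\ar[d]\\
TC(Z)\ar[r]&TC(R)\ar[r]&TC(R|R[\beta^{-1}])\ar[r]&\Sigma TC(Z).}
\]
\end{main}

Write $W$ for the connective version of $THH$ just described. The proof
in \cite{BM20} establishes additivity, sphere, and d\'evissage theorems
for $W$, each by a separate argument with spectral categories. In this
paper we obtain all three from the following criterion, which we call the
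Quiver Theorem (Theorem~\ref{thm:quiver}). Here $\cE^Q$ is the category of
representations of a quiver $Q$ in $\cE$.
\begin{quote}
\emph{If an exact functor $\cE\to\cE'$ induces an equivalence
$K(\cE^Q)\to K(\cE'^Q)$ for every finite quiver $Q$, then it induces an
equivalence $W(\cE)\to W(\cE')$.}
\end{quote}
The reason is that a connective spectrum can be built by colimits from
the powers of its zeroth space. When this is done to the mapping spectra
in the cyclic bar construction, the pieces that appear are spaces of
quiver representations.

After this, the work takes place in $K$-theory, where we can argue with
nerves of categories. The largest saving is in the Sphere Theorem. Its
proof in \cite[\S\S3.4--3.5]{BM20} needs categories of CW objects, an
auxiliary enrichment on them, and an analysis of bimodules by the
Dennis--Waldhausen Morita argument. Here it comes down to covering a
representation by free modules and applying Quillen's Theorem~A. For
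d\'evissage we make a second simplification, by comparing torsion
$R$-modules directly with perfect $Z$-modules. We then need only that two
relative terms agree, and not that they vanish. This removes the
auxiliary simplicial categories and the contraction in
\cite[\S4.3]{BM20}, as well as the comparison between the $THH$ of
finitely generated $Z$-modules and $THH(Z)$. We use no result of
\cite{BM20}, and we quote no d\'evissage theorem, resolution theorem, or
theorem of the heart.

The proof in \cite{BM20} is the only earlier one that we know. Rognes,
Sagave, and Schlichtkrull \cite{RSS15,RSS25} construct localization
sequences whose third term is logarithmic $THH$, and Lundemo
\cite{Lundemo} identifies that term with the cofiber of the transfer.
These results do not address the categorical relative term in the Main
Theorem.

Several ideas below come from earlier work. Recovering $THH$ from the
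$K$-theory of endomorphisms with simplicial coefficients goes back to
Dundas and McCarthy \cite{DM94}; see \cite{HNS} for stable
$\infty$-categories, and \cite{AMR} for quiver representations in the
unstable cyclic bar construction. The Quiver Theorem is a variation on
that idea, though we have not found it in the literature. The argument
for Theorem~\ref{thm:loc} is Waldhausen's \cite[1.5.5]{Wald}.
Lemma~\ref{lem:res} is Quillen's resolution argument \cite{Quillen},
organized as by Staffeldt \cite{Staffeldt}. For the quiver with one loop,
Proposition~\ref{prop:proj} is due to Saunier \cite{Saunier}. The
$K$-theory half of Theorem~\ref{thm:dev} also follows from Barwick's
theorem of the heart \cite{Barwick}, and the truncation of the last
column in our proof of it is taken from \cite{BM08,BM20}.

We work with $\infty$-categories \cite{HTT,HA}, so all colimits are
homotopy colimits. We write $\iota\cC$ for the space of objects of $\cC$,
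$\Map$ for mapping spaces, and $\map$ for mapping spectra. A spectrum is
$n$-connective if its homotopy groups vanish below degree $n$.
Section~\ref{sec:compare} checks that our definitions agree with the
point-set definitions of \cite{BM20}.

\section{Review of $K$-theory and $THH$ of exact categories}
\label{sec:review}

In this section we fix definitions and list the standard results that we
quote.

\begin{defn}
An \emph{exact category} is a full subcategory $\cE$ of a small stable
$\infty$-category $\cC$ that contains $0$ and is closed under extensions.
The ambient category $\cC$ is part of the data. An \emph{exact functor}
is an exact functor of ambient categories that respects the
subcategories.
\end{defn}

Let $S_r\cC$ be the category of diagrams $x=(x_{ij})_{0\le i\le j\le r}$
in which $x_{ii}\simeq0$ and each $x_{ij}\to x_{ik}\to x_{jk}$ is a
cofiber sequence. The diagrams with all entries in $\cE$ form an exact
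category $S_r\cE\subset S_r\cC$. Restriction to the first row
$x_{01}\to\dots\to x_{0r}$ is an equivalence
$S_r\cC\simeq\Fun([r-1],\cC)$, and so is restriction to the last column
$x_{0r}\to\dots\to x_{r-1,r}$. The iterated degeneracies
$e_1,\dots,e_r\colon\cC=S_1\cC\to S_r\cC$ are given by
\[
(e_ja)_{ik}=\begin{cases}a&\text{if }i<j\le k,\\0&\text{otherwise.}\end{cases}
\]
From the first row we see that
\begin{equation}\label{eq:adj}
\map(e_ja,x)\simeq\map(a,x_{0j}),
\end{equation}
and that every $x$ is an iterated extension of the objects
$e_j(x_{j-1,j})$. For a functor $H$ from exact categories to spectra or
cyclotomic spectra with $H(0)\simeq0$, the $e_j$ define a simplicial map
$H(\cE)\wedge S^1_\bullet\to H(S_\bullet\cE)$. We denote its realization
by
\[
\sigma\colon\Sigma H(\cE)\to|H(S_\bullet\cE)|.
\]

The mapping spectra of $\cC$ make $\cE$ into a spectral category $\cE^S$
\cite[\S4]{BGT}. Their connective covers give a spectral category
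$\cE^\Gamma$ and a spectral functor $\cE^\Gamma\to\cE^S$.

\begin{defn}
Let $K(\cE)$ be the connective $K$-theory spectrum, so that
$\Omega^\infty\Sigma K(\cE)\simeq|\iota S_\bullet\cE|$. The
\emph{connective $THH$} of $\cE$ is the cyclotomic spectrum
\[
W(\cE)=\Omega|THH((S_\bullet\cE)^\Gamma)|.
\]
\end{defn}

\begin{defn}\label{def:rel}
Let $\cA\subset\cB$ be exact categories in the same ambient category
$\cC$. Let $u(\cB,\cA)$ be the subcategory of $\cB$ consisting of all
objects and of the maps with cofiber in $\cA$. Let
$F_q(\cB,\cA)\subset\Fun([q],\cC)$ be the exact category whose objects
are the strings $b_0\to\dots\to b_q$ in $u(\cB,\cA)$. Define
\[
K(\cB,\cA)=|K(F_\bullet(\cB,\cA))|,\qquad
W(\cB,\cA)=|W(F_\bullet(\cB,\cA))|.
\]
For $R$ as in the Main Theorem, $THH(R|R[\beta^{-1}])$ is
$W(\Perf R,\cT_R)$, where $\cT_R$ consists of the perfect modules $x$
with $x[\beta^{-1}]\simeq0$. Its $TC$ is denoted $TC(R|R[\beta^{-1}])$.
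\end{defn}

We use the following facts.
\begin{enumerate}
\item[(A)] \emph{Additivity.} A cofiber sequence $f'\to f\to f''$ of exact
functors $\cE\to\cE'$ gives $K(f)\simeq K(f')+K(f'')$
\cite[1.3.2, 1.4.2]{Wald}, \cite{FP}.
\item[(B)] \emph{Theorem A.} A functor $U_0\to U$ is a weak homotopy
equivalence if $U_0\times_UU_{/b}$ is weakly contractible for every $b$
in $U$ \cite{Quillen}, \cite[4.1.3.1]{HTT}.
\item[(C)] The functor $\Omega^\infty$ preserves geometric realizations
of connective spectra \cite[1.4.3.9]{HA}.
\item[(D)] $THH$ is a functor from the $\infty$-category of small
spectral categories to the stable $\infty$-category of cyclotomic spectra.
Equivalences and colimits of cyclotomic spectra are detected on
underlying spectra, and $TC$ is an exact functor on them
\cite{BM12,BM15,NS}. Identity maps give a natural \emph{inclusion of
objects} $\iota\cB\to\Omega^\infty TC(THH(\cB))$.
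\item[(E)] \emph{Morita invariance.} Say that a set of objects
\emph{generates} a spectral category $\cB$ if the thick closure of the
modules they represent contains all representable modules. A fully
faithful spectral functor whose image generates induces an equivalence on
$THH$ \cite[\S5]{BM12}. In particular, $THH(R)\simeq THH((\Perf R)^S)$.
\item[(F)] The underlying spectrum of $THH(\cB)$ is naturally the
realization of
\[
[k]\longmapsto\colim_{(x_0,\dots,x_k)\in X^{k+1}}
\cB(x_0,x_1)\wedge\cB(x_1,x_2)\wedge\dots\wedge\cB(x_k,x_0),
\]
where $X$ is either the set of objects or the space $\iota\cB$
\cite{AFMR}.
\end{enumerate}
The two choices in (F) agree for the usual reason. For either $X$, the
bar construction with terms
$\colim_{X^{k+1}}\cB(a,x_0)\wedge\dots\wedge\cB(x_k,b)$ resolves the
bimodule $\cB(a,b)$, because a lift of $a$ to $X$ provides an extra
degeneracy. Smashing this resolution with $\cB$ over
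$\cB^{\mathrm{op}}\wedge\cB$ gives the displayed simplicial spectrum.

\begin{lem}\label{lem:tri}
$W$ preserves finite products. For stable $\cC$, the map
$\sigma\colon\Sigma THH(\cC^S)\to|THH((S_\bullet\cC)^S)|$ is an
equivalence.
\end{lem}

\begin{proof}
Suppose that $g_i\colon\cA_i\to\cB$, for $1\le i\le r$, are fully faithful
spectral functors whose images together generate $\cB$, and that
$\cB(g_ia,g_jb)\simeq0$ for $i<j$. By (E) and (F), we can compute
$THH(\cB)$ from cycles of objects of the $\cA_i$. A cycle that does not
stay in one $\cA_i$ raises the index at some step, and so contributes
zero. Hence $\bigvee_iTHH(\cA_i)\simeq THH(\cB)$. For the first statement,
apply this to the inclusions of the factors in
$(S_n\cE\times S_n\cE')^\Gamma$. For the second, apply it to
$e_1,\dots,e_r$, using \eqref{eq:adj}.
\end{proof}

For stable $\cC$ we therefore have a natural map of cyclotomic spectra
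\begin{equation}\label{eq:gamma}
\gamma\colon W(\cC)\to\Omega|THH((S_\bullet\cC)^S)|\simeq THH(\cC^S).
\end{equation}

\section{The Quiver Theorem}

In this section we prove the criterion that reduces questions about $W$
to questions about $K$. A \emph{finite quiver} $Q$ is a finite directed
graph, with loops and multiple arrows allowed. We regard it as a
simplicial set of dimension at most one. For an exact category
$\cE\subset\cC$, the \emph{representations} of $Q$ form an exact category
\[
\cE^Q=\Fun(Q,\cE)\subset\Fun(Q,\cC).
\]
A representation consists of an object for each vertex and a map for each
arrow, with no further data. Cofibers are formed vertex by vertex, so
$(-)^Q$ commutes with products, with $S_r$, and with $F_q$.

\begin{thm}[Quiver Theorem]\label{thm:quiver}
Let $\cE\to\cE'$ be an exact functor such that $K(\cE^Q)\to K(\cE'^Q)$ is
an equivalence for every finite quiver $Q$. Then $W(\cE)\to W(\cE')$ is an
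equivalence of cyclotomic spectra.
\end{thm}

For $m\ge0$, define $L_m\colon\Sp_{\ge0}\to\Sp$ by
$L_m(X)=\Sigma^\infty_+((\Omega^\infty X)^m)$. Let $\cL$ be the smallest
class of functors $\Sp_{\ge0}\to\Sp$ that contains the $L_m$ and is closed
under colimits and desuspension. The following lemma is where the
connectivity of the enrichment matters.

\begin{lem}\label{lem:L}
The inclusion $\Sp_{\ge0}\to\Sp$ belongs to $\cL$.
\end{lem}

\begin{proof}
Let $S^n_\bullet$ be a finite based simplicial set modeling the
$n$-sphere. For connective $X$, fact (C) gives a natural equivalence
\[
\Omega^\infty\Sigma^nX\simeq|\Omega^\infty(X\wedge S^n_\bullet)|.
\]
In degree $j$ the right side is $(\Omega^\infty X)^m$, where $m$ counts
the elements of $S^n_j$ other than the base point. So
$\Sigma^\infty_+\Omega^\infty\Sigma^n$ belongs to $\cL$. The cofiber of the
base point map from $L_0$ to this functor is
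$\Sigma^\infty\Omega^\infty\Sigma^n$, which thus belongs to $\cL$ as well.
Finally, $X\simeq\colim_n\Sigma^{-n}\Sigma^\infty\Omega^\infty\Sigma^nX$,
naturally in $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quiver}]
Fix $k\ge0$. For a functor $G\colon(\Sp_{\ge0})^{k+1}\to\Sp$ and an exact
category $\cA$, put
\[
N_G(\cA)=\colim_{(x_0,\dots,x_k)\in(\iota\cA)^{k+1}}
G\bigl(\cA^\Gamma(x_0,x_1),\dots,\cA^\Gamma(x_k,x_0)\bigr).
\]
Call $G$ \emph{good} if $|N_G(S_\bullet\cE)|\to|N_G(S_\bullet\cE')|$ is an
equivalence. Both sides preserve colimits in $G$, so the good functors are
closed under colimits and desuspension.

Consider first $G=L_{m_0}(X_0)\wedge\dots\wedge L_{m_k}(X_k)$. Let $Q$ be
the quiver with vertex set $\bZ/(k+1)$ and with $m_i$ arrows from $i$ to
$i+1$. The fiber of $\iota(\cA^Q)\to(\iota\cA)^{k+1}$ over
$(x_0,\dots,x_k)$ is $\prod_i\Map(x_i,x_{i+1})^{m_i}$. Since the source of
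a map of spaces is the colimit of its fibers,
$N_G(\cA)\simeq\Sigma^\infty_+\iota(\cA^Q)$, naturally in $\cA$. Therefore
\[
|N_G(S_\bullet\cE)|\simeq\Sigma^\infty_+|\iota S_\bullet(\cE^Q)|
\simeq\Sigma^\infty_+\Omega^\infty\Sigma K(\cE^Q),
\]
and $G$ is good by hypothesis.

The smash product preserves colimits and desuspension in each variable.
Changing one factor at a time, we find that
$G_0(X_0)\wedge\dots\wedge G_k(X_k)$ is good whenever all the $G_i$ belong
to $\cL$. By Lemma~\ref{lem:L}, $X_0\wedge\dots\wedge X_k$ is good. For
this $G$, the spectrum $N_G(\cA)$ is the degree $k$ term of the simplicial
spectrum (F) for $\cA^\Gamma$. Realizing in the $k$ direction shows that
$W(\cE)\to W(\cE')$ is an equivalence of spectra, and hence of cyclotomic
spectra by (D).
\end{proof}

\section{The Additivity and Localization Theorems}

In this section we transfer additivity from $K$ to $W$ and draw its formal
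consequences. Let $\cA\subset\cB$ be as in Definition~\ref{def:rel}.

\begin{thm}[Additivity Theorem]\label{thm:add}
For $H=K$ and for $H=W$, the functor
$(b_0\to\dots\to b_q)\mapsto(b_0,b_1/b_0,\dots,b_q/b_{q-1})$ induces an
equivalence
\[
H(F_q(\cB,\cA))\to H(\cB)\times H(\cA)^{\times q}.
\]
\end{thm}

\begin{proof}
The functor $F_q(\cB,\cA)\to\cB\times\cA^{\times q}$ has a section, which
sends $(b,a_1,\dots,a_q)$ to
$b\to b\vee a_1\to\dots\to b\vee a_1\vee\dots\vee a_q$. The identity of
$F_q(\cB,\cA)$ is filtered by the functors that send a string to
$b_0\to\dots\to b_i=\dots=b_i$. The sum of the filtration quotients is the
composite through $\cB\times\cA^{\times q}$. By (A), our functor is an
equivalence on $K$. This applies equally to $\cA^Q\subset\cB^Q$, so it is
an equivalence on $W$ by the Quiver Theorem. Both $K$ and $W$ preserve
finite products.
\end{proof}

Since $S_r\cE\simeq F_{r-1}(\cE,\cE)$, the theorem shows that
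$e_1,\dots,e_r$ induce an equivalence $\bigvee_rW(\cE)\to W(S_r\cE)$. So
$\sigma\colon\Sigma W(\cE)\to|W(S_\bullet\cE)|$ is an equivalence.
Iterating gives $W(\cE)\simeq\Omega^n|THH((S^{(n)}_\bullet\cE)^\Gamma)|$
for all $n\ge1$, where $S^{(n)}_\bullet$ is the $n$-fold $S_\bullet$
construction.

\begin{defn}\label{def:trc}
The \emph{cyclotomic trace} is the natural map
\begin{multline*}
K(\cE)\simeq\colim_n\Omega^n\Sigma^\infty|\iota S^{(n)}_\bullet\cE|\\
\to\colim_n\Omega^nTC\bigl(|THH((S^{(n)}_\bullet\cE)^\Gamma)|\bigr)
\simeq TC(W(\cE))
\end{multline*}
induced by the inclusion of objects. Applying it to $F_\bullet(\cB,\cA)$
and realizing gives the relative trace $K(\cB,\cA)\to TC(W(\cB,\cA))$.
\end{defn}

The usual cyclotomic trace of a stable category is given by the same
formula with $(-)^S$ in place of $(-)^\Gamma$. It is therefore the
composite of this trace with $TC(\gamma)$.

\begin{thm}[Localization Theorem]\label{thm:loc}
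For $H=K$ and for $H=W$, there is a cofiber sequence
\[
H(\cA)\to H(\cB)\to H(\cB,\cA)\to\Sigma H(\cA),
\]
natural in the pair $\cA\subset\cB$. The cyclotomic trace maps the
sequence for $K$ to $TC$ of the sequence for $W$.
\end{thm}

\begin{proof}
The inclusions of constant strings give a square
\[
\xymatrix@-0.6pc{
H(\cA)\ar[r]\ar[d]&H(F_q(\cA,\cA))\ar[d]\\
H(\cB)\ar[r]&H(F_q(\cB,\cA)),}
\]
simplicial in $q$. By Theorem~\ref{thm:add}, the map of horizontal
cofibers is the identity of $H(\cA)^{\times q}$. So the square is a
pushout, and it remains one after realization. The simplicial object
$F_\bullet(\cA,\cA)\simeq S_{\bullet+1}\cA$ has an extra degeneracy that
contracts it to $S_0\cA\simeq0$. Thus the upper right corner realizes to
zero. The square is natural in the pair and compatible with the trace.
\end{proof}

To compute the relative term in $K$-theory we use the following formula.

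\begin{lem}\label{lem:rel}
The spectrum $K(\cB,\cA)$ is connective, and
$\Omega^\infty\Sigma K(\cB,\cA)$ is naturally the realization of the
simplicial space $[r]\mapsto|u(S_r\cB,S_r\cA)|$.
\end{lem}

\begin{proof}
A realization of connective spectra is connective. By (C), the space in
question is the realization of the bisimplicial space
\[
\iota S_rF_q(\cB,\cA)=\iota F_q(S_r\cB,S_r\cA)
=\Map([q],u(S_r\cB,S_r\cA)).
\]
Now realize in the $q$ direction first.
\end{proof}

\section{The Sphere Theorem}

In this section we show that $W$ recovers the $THH$ of a connective ring
spectrum.

\begin{thm}[Sphere Theorem]\label{thm:sphere}
For a connective ring spectrum $R$, the map
$\gamma\colon W(\Perf R)\to THH((\Perf R)^S)\simeq THH(R)$ is an
equivalence.
\end{thm}

Write $\cC=\Perf R$ for the category of perfect left modules, and
$Dx=\map(x,R)$ for the dual of $x$. For $a\le b$, let $\cC[a,b]$ consist of
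the $x$ in $\cC$ such that $x$ is $a$-connective and $Dx$ is
$(-b)$-connective. These are exact categories with union $\cC$, and
$\Sigma\cC[a,b]=\cC[a+1,b+1]$. Put $\cP=\cC[0,0]$; it contains the finite
free modules. We deduce the theorem from the following statement in
$K$-theory.

\begin{prop}\label{prop:proj}
For every finite quiver $Q$, the map $K(\cP^Q)\to K(\cC^Q)$ is an
equivalence.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:sphere} from
Proposition~\ref{prop:proj}]
By the Quiver Theorem, $W(\cP)\to W(\cC)$ is an equivalence. It is then
enough to show that both functors
\[
(S_r\cP)^\Gamma\to(S_r\cP)^S\to(S_r\cC)^S
\]
induce equivalences on $THH$. For $a$ and $b$ in $\cP$, the spectrum
$\map(a,b)\simeq Da\wedge_Rb$ is connective. Every object of $S_r\cP$ is an
iterated extension of objects $e_ja$ with $a$ in $\cP$. By \eqref{eq:adj},
all mapping spectra of $S_r\cP$ are therefore connective, and the first
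functor is an equivalence. The second induces an equivalence by (E),
because the objects $e_jR$ generate $S_r\cC$.
\end{proof}

The proposition needs one lemma.

\begin{lem}\label{lem:res}
Let $\cA\subset\cB$ be exact categories with $\Sigma\cA\subset\cB$.
Suppose that every $b$ in $\cB$ receives a map $P\to b$ whose source and
fiber lie in $\cA$. Then $u(\cB,\Sigma\cA)$ is weakly contractible.
\end{lem}

\begin{proof}
The maps of $U=u(\cB,\Sigma\cA)$ are those with fiber in $\cA$. The full
subcategory $U_0\subset U$ on the objects of $\cA$ has $0$ as a terminal
object. By (B), it suffices to show that $J=U_0\times_UU_{/b}$ is weakly
contractible for each $b$.

By hypothesis $J$ has an object $P\to b$. For any $a\to b$ in $J$, form the
pullback in the ambient category, with its projections
\[
a\longleftarrow a\times_bP\longrightarrow P.
\]
Their fibers are those of $P\to b$ and $a\to b$, which lie in $\cA$. So
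$a\times_bP$ lies in $\cA$, being an extension of objects of $\cA$, and both
projections are maps in $J$. For a map $a\to a'$ in $J$, the map
$a\times_bP\to a'\times_bP$ has the same fiber as $a\to a'$. Thus
$(-)\times_bP$ is an endofunctor of $J$ with natural transformations to the
identity and to a constant functor.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:proj}]
Fix $n\ge1$, and put $\cA=\cC[0,n-1]^Q$ and $\cB=\cC[0,n]^Q$. Then
$\Sigma\cA=\cC[1,n]^Q\subset\cB$. We check that Lemma~\ref{lem:res} applies
to $S_r\cA\subset S_r\cB$. Call a map of representations a \emph{cover} if
it is surjective on $\pi_0$ at each vertex.

Every $y$ in $\cB$ has a cover $F\to y$ by a representation in finite free
modules. Indeed, $\pi_0$ of a connective perfect module is finitely
generated, so at each vertex $s$ we can choose a finite free module $F(s)$
and a map $F(s)\to y(s)$ that is surjective on $\pi_0$. For each arrow
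$s\to t$, choose a lift of $F(s)\to y(s)\to y(t)$ to $F(t)$, together with
a homotopy. Since $Q$ has no nondegenerate simplices above dimension one,
these choices define $F$ and the map $F\to y$.

Now let $x$ be in $S_r\cB$, and choose such covers $P_j\to x_{0j}$ for
$1\le j\le r$. By \eqref{eq:adj} they give a map
\[
P=e_1P_1\vee\dots\vee e_rP_r\to x,
\]
with $P$ in $S_r(\cP^Q)\subset S_r\cA$. For $i<j$, the map
$P_{ij}\to x_{ij}$ restricts on the summand $P_j$ to the composite
$P_j\to x_{0j}\to x_{ij}$. This is a cover because $x_{0i}$ is connective.
So the fiber $z_{ij}$ of $P_{ij}\to x_{ij}$ is connective at each vertex.
The cofiber sequence
\[
DP_{ij}\to Dz_{ij}\to\Sigma Dx_{ij}
\]
shows that $Dz_{ij}$ is $(1-n)$-connective at each vertex. Hence the fiber
of $P\to x$ lies in $S_r\cA$, as required.

Lemmas~\ref{lem:res} and~\ref{lem:rel} now give $K(\cB,\Sigma\cA)\simeq0$.
By Theorem~\ref{thm:loc}, the inclusion $\Sigma\cA\subset\cB$ is an
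equivalence on $K$, and so is the functor $\Sigma\colon\cA\to\cB$. By (A),
applied to $a\to0\to\Sigma a$, the inclusion $\cA\subset\cB$ induces the
negative of this last map and is also an equivalence. After shifting, we
conclude that $K(\cC[a,b]^Q)$ is unchanged when the interval is lengthened
at either end. Since $Q$ is finite, $\cC^Q$ is the union of the
$\cC[-m,m]^Q$, and $K$ commutes with increasing unions.
\end{proof}

\section{The localization sequence for $THH(ku)$}

In this section we prove the Main Theorem from the following result, whose
proof is in the next section.

\begin{thm}[D\'evissage Theorem]\label{thm:dev}
Let $f\colon\cD\to\cD'$ be a $t$-exact functor between small stable
$\infty$-categories with bounded $t$-structures. If $f$ is an equivalence
on hearts, then $K(f)$ and $W(f)$ are equivalences.
\end{thm}

\begin{proof}[Proof of the Main Theorem]
We first describe $\cT_R$. The ring $\pi_*R=Z[\beta]$ is noetherian, so
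$\pi_*x$ is finitely generated over it for every perfect $x$. Since $\beta$
has positive degree, $x[\beta^{-1}]\simeq0$ if and only if $\pi_*x$ is
finitely generated over $Z$.

The $R$-module $HZ$ is the cofiber of $\beta$, and so is perfect.
Restriction of scalars therefore gives a functor
\[
\rho\colon\Perf HZ\to\cT_R\subset\Perf R.
\]
Every finitely generated $Z$-module has a finite resolution by finite free
modules, so it is perfect over $HZ$ and hence over $R$. By induction on
Postnikov towers, $\Perf HZ$ and $\cT_R$ consist of \emph{all} modules,
over $HZ$ and $R$ respectively, whose total homotopy is finitely generated
over $Z$. The Postnikov $t$-structures thus restrict to bounded
$t$-structures on both categories, and $\pi_0$ identifies both hearts with
finitely generated $Z$-modules \cite[7.1.1.13]{HA}. The functor $\rho$
preserves homotopy groups, so it is $t$-exact and an equivalence on hearts.

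Naturality of $\gamma$ gives a commutative diagram of cyclotomic spectra
\[
\xymatrix{
W(\Perf HZ)\ar[r]^-{\rho}_-{\simeq}\ar[d]_{\gamma}^{\simeq}
&W(\cT_R)\ar[r]
&W(\Perf R)\ar[r]\ar[d]_{\gamma}^{\simeq}
&W(\Perf R,\cT_R)\ar@{=}[d]\\
THH(Z)\ar[rr]&&THH(R)\ar[r]&THH(R|R[\beta^{-1}]).}
\]
The maps $\gamma$ are equivalences by Theorem~\ref{thm:sphere}, and $\rho$
is an equivalence by Theorem~\ref{thm:dev}. The lower left map is induced
by restriction of scalars on perfect modules, which is the definition of
the transfer. The right square is the definition of the canonical map. The
last three terms of the top row form a cofiber sequence by
Theorem~\ref{thm:loc}. So the bottom row is a cofiber sequence, and it
remains one after applying $TC$.

Theorems~\ref{thm:loc} and~\ref{thm:dev} also give a cofiber sequence
\[
K(\Perf HZ)\to K(\Perf R)\to K(\Perf R,\cT_R)\to\Sigma K(\Perf HZ)
\]
and a trace map from it to the sequence in $TC$. On the terms $K(Z)$ and
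$K(R)$ this is the usual trace, by the remark after
Definition~\ref{def:trc}. It remains to recognize the sequence of
\cite{BM08}. That sequence is defined as Waldhausen's fibration sequence
for $\cT_R\subset\Perf R$, which is the one in Theorem~\ref{thm:loc}. Its
third term is identified with $K(R[\beta^{-1}])$ by extension of scalars,
and its first with $K(Z)$ by the Eilenberg--Mac\,Lane functor. The latter
functor factors through $\rho$, so the two sequences agree.
\end{proof}

\begin{rem}
The proof uses only that $\pi_*R=Z[\beta]$ with $\beta$ of positive degree,
and that $Z$ is a noetherian ring over which finitely generated modules
have finite free resolutions. It applies equally to the connective covers
of the Lubin--Tate spectra.
\end{rem}

\section{Proof of the D\'evissage Theorem}

In this section we prove Theorem~\ref{thm:dev}. For a finite quiver $Q$,
truncation at each vertex defines a bounded $t$-structure on $\cD^Q$ with
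heart $(\cD^\heartsuit)^Q$. So $f^Q$ satisfies the same hypotheses as $f$.
By the Quiver Theorem, it suffices to prove the statement about $K$.

Let $\cD_{[a,b]}$ be the exact category of objects whose homotopy objects
$\pi_i\in\cD^\heartsuit$ vanish for $i$ outside $[a,b]$, and put
$\cD_n=\cD_{[0,n]}$. We identify an object $x$ of $S_r\cD$ with its last
column
\[
y=(y_0\to\dots\to y_{r-1}),\qquad y_i=x_{ir}.
\]
The other entries $x_{ij}$ are the fibers of the maps $y_i\to y_j$. The
fiber of a map in $\cD_n$ lies in $\cD_{[-1,n]}$, and its $\pi_{-1}$ is the
cokernel of the map on $\pi_0$. Hence, for $n\ge0$,
\begin{equation}\label{eq:column}
S_r\cD_n\simeq\{\,y\colon[r-1]\to\cD_n\mid
\text{each }\pi_0y_i\to\pi_0y_{i+1}\text{ is an epimorphism}\,\}.
\end{equation}
For $n\ge1$, every string in $\cD_{[n,n]}$ satisfies this condition.

\begin{lem}\label{lem:top}
For $n\ge1$ and $r\ge1$, the inclusion
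\[
V=\iota\Fun([r-1],\cD_{[n,n]})\longrightarrow U=u(S_r\cD_n,S_r\cD_{n-1})
\]
is a weak homotopy equivalence.
\end{lem}

\begin{proof}
Let $y\to y'$ be a map in $U$. The cofiber of $y_i\to y_i'$ lies in
$\cD_{n-1}$, so its $\pi_n$ and $\pi_{n+1}$ vanish. Therefore
$\pi_ny_i\to\pi_ny_i'$ is an isomorphism. It follows that applying
$\tau_{\ge n}$ to each $y_i$ defines a functor $U\to V$, which is left
inverse to the inclusion. The natural map $\tau_{\ge n}y\to y$ has cofiber
$\tau_{\le n-1}y$. This string has the same $\pi_0$ as $y$, and so lies in
$S_r\cD_{n-1}$ by \eqref{eq:column}. Thus $\tau_{\ge n}y\to y$ is a natural
transformation in $U$ from the other composite to the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dev}]
We show by induction on $n$ that $K(\cD_n)\to K(\cD_n')$ is an equivalence.
For $n=0$ this follows from the hypothesis, since the cofiber sequences in
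a heart are its short exact sequences. Let $n\ge1$. The functor $f$
restricts to an equivalence $\cD_{[n,n]}\to\cD'_{[n,n]}$ of shifted hearts.
By Lemma~\ref{lem:top}, the simplicial map
\[
|u(S_r\cD_n,S_r\cD_{n-1})|\to|u(S_r\cD_n',S_r\cD_{n-1}')|
\]
induced by $f$ is an equivalence in each degree $r\ge1$. In degree $0$ both
sides are contractible. By Lemma~\ref{lem:rel},
$K(\cD_n,\cD_{n-1})\to K(\cD_n',\cD_{n-1}')$ is an equivalence, and
Theorem~\ref{thm:loc} completes the induction.

After shifting, $K(\cD_{[-m,m]})\to K(\cD'_{[-m,m]})$ is an equivalence for
every $m$. The $t$-structures are bounded, so the colimit over $m$ is
$K(f)$.
\end{proof}

\begin{rem}
If one quotes Barwick's theorem of the heart \cite{Barwick} for the
categories $\cD^Q$, the Quiver Theorem gives
$W(\cD^\heartsuit)\simeq W(\cD)$ for every bounded $t$-structure. This
includes the d\'evissage theorem in the form \cite[4.2.2]{BM20}. We did not
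need it above.
\end{rem}

\section{Comparison with the point-set construction}\label{sec:compare}

In this section we check that the Main Theorem, as proved above, concerns
the objects defined in \cite{BM20}. Let $R$ be as in that theorem, and let
$\cM$ be the simplicial category of finite cell $R$-modules of
\cite{EKMM}. Finitely generated projective $Z$-modules are free, so every
perfect $R$-module is equivalent to a finite cell module. The relative
terms of \cite[\S2.5]{BM20} are
\[
\Omega|THH((v^M_\bullet S_\bullet\cM)^\Gamma)|
\qquad\text{and}\qquad
\Omega|TC((v^M_\bullet S_\bullet\cM)^\Gamma)|.
\]
An object of $v^M_qS_r\cM$ is a string of $q$ composable
$R[\beta^{-1}]$-equivalences in $S_r\cM$. The mapping spaces are models for
homotopy ends, and the spectral enrichment is given by the $\Gamma$-spaces
$m\mapsto\Map(x,\bigvee_my)$.

\begin{prop}
These two terms are equivalent to $W(\Perf R,\cT_R)$, as a cyclotomic
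spectrum, and to its $TC$. The equivalences respect the canonical maps and
the cyclotomic trace.
\end{prop}

\begin{proof}
Let $\cM_{q,r}$ be the category of those strings whose maps are also
cofibrations in $S_r\cM$, with strictly commuting diagrams as morphisms.
Apart from choices of quotients, its objects are projectively cofibrant
diagrams of $R$-modules indexed on $[q]\times[r-1]$. All $R$-modules are
fibrant, so its mapping spaces compute homotopy ends. Every
homotopy coherent diagram of perfect modules of this shape is equivalent
to a strict one \cite[4.2.4.4]{HTT}, and then, by induction over the finite
poset, to a finite cell diagram. Hence the natural functors
\[
v^M_qS_r\cM\longleftarrow\cM_{q,r}\longrightarrow S_rF_q(\Perf R,\cT_R)
\]
are equivalences of $\infty$-categories. They are simplicial in $q$ and $r$,
and the left one respects the $\Gamma$-space enrichments.

Finite wedges of modules are equivalent to products. So the $\Gamma$-space
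$m\mapsto\Map(x,\bigvee_my)$ is very special, and its associated spectrum
is connective with zeroth space $\Map(x,y)$. On $\cM_{q,r}$, the assembly
maps
\[
|\Map(x,y\wedge S^n_\bullet)|\to\Map(x,\Sigma^ny)
\]
respect composition and are the identity for $n=0$. They therefore identify
the $\Gamma$-space enrichment with the connective cover of the enrichment
by mapping spectra. Applying $THH$ and realizing gives the first
equivalence. The same comparison for $q=0$ identifies \eqref{eq:gamma} with
the zigzag that defines the canonical map in \cite{BM20}. In both models
the trace is induced by the inclusion of objects in the iterated
$S_\bullet$ construction, so the traces agree too.

For the second equivalence we need $TC$ to commute with the realization of
a simplicial object $X_\bullet$ in connective cyclotomic spectra. The norm
cofiber sequences show that the fixed points $X^{C_{p^n}}$ of a cyclotomic
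spectrum are at least as connective as $X$. A sequential limit and an
equalizer each lose at most one degree, so $TC$ lowers connectivity by at
most two. Being exact, $TC$ commutes with forming the $m$-skeleton of the
realization. The quotient of $|X_\bullet|$ by its $m$-skeleton is
$(m+1)$-connective, and the corresponding quotient of $|TC(X_\bullet)|$ is
$(m-1)$-connective. So the cofiber of $|TC(X_\bullet)|\to TC(|X_\bullet|)$
is $(m-1)$-connective for every $m$, and hence is zero.
\end{proof}

\end{document}
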